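# A short proof of the criteria for higher-order Sobolev embeddings into Morrey and Campanato spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavaliere, Cianchi, Pick and Slavíková characterized the embeddings of Sobolev spaces built on rearrangement-invariant norms into generalized Morrey and Campanato spaces on John domains. We give a short, self-contained proof of their theorem in full generality. Sufficiency follows by integrating along a John curve and applying Hölder's inequality, without the theory of optimal Sobolev embeddings. Necessity follows by superposing dilates of one bump function.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded John domain, normalized as in [3] so that $|\Omega|=1$. We use the John condition only in the following form.

**(J)** There are $c\in(0,1]$ and $\ell>0$ such that, for every $x\in\Omega$, some 1-Lipschitz curve $\gamma:[0,\ell]\to\Omega$ satisfies $\gamma(0)=x$ and $B(\gamma(t),ct)\subset\Omega$ for all $t$.

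(If the length of the John curve is allowed to depend on $x$, take $\ell=\operatorname{dist}(x_0,\partial\Omega)/c$, where $x_0$ is the John centre, and let the curve rest at $x_0$ once it arrives.)

Let $\|\cdot\|_X$ be a rearrangement-invariant (r.i.) Banach function norm on $(0,1)$, as in [2]. Its associate norm is
$$\|g\|_{X'}=\sup\Big\{\int_0^1 f|g| : f\ge0,\ \|f\|_X\le1\Big\}.$$
For a function $u$ on $\Omega$, put $\|u\|_X=\|u^*\|_X$, where $u^*$ is the decreasing rearrangement of $|u|$. The Sobolev space $W^mX=W^mX(\Omega)$ has the norm $\sum_{j=0}^m\|\nabla^ju\|_X$. Here $\nabla^ju$ is the array of all weak derivatives of order $j$.

Write $\langle u\rangle_E=|E|^{-1}\int_Eu$. For a ball $B$, let $P^k_Bu$ be the unique polynomial of degree at most $k$ such that
$$\langle\nabla^j(u-P_B^ku)\rangle_B=0\qquad(0\le j\le k).$$
It is linear in $u$, depends only on $u|_B$, and commutes with translations and dilations.

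A function $\varphi:(0,\infty)\to(0,\infty)$ is *admissible* if $\inf_{r\ge a}\varphi(r)>0$ for every $a>0$. The Morrey norm, the Marcinkiewicz norm and the Campanato seminorm are
$$\|u\|_{\mathcal M^\varphi}=\sup_B\frac{\langle|u|\rangle_B}{\varphi(|B|^{1/n})},\qquad
\|u\|_{\mathfrak M^\varphi}=\sup_E\frac{\langle|u|\rangle_E}{\varphi(|E|^{1/n})},\qquad
|u|_{\mathcal L^{k,\varphi}}=\sup_B\frac{\langle|u-P^k_Bu|\rangle_B}{|B|^{k/n}\varphi(|B|^{1/n})}.$$
Here $B$ runs over the balls in $\Omega$, and $E$ over the subsets of $\Omega$ of positive measure. An arrow $W^mX\to Z$ means that the (semi)norm of $Z$ is bounded by a constant times the norm of $W^mX$.

For $0<\rho<1$, define
$$N_0(\rho)=\rho^{-1}\|\chi_{(0,\rho)}\|_{X'},\qquad
N_d(\rho)=\big\|s^{d/n-1}\chi_{(\rho,1)}(s)\big\|_{X'}\quad(d=1,2,\dots).$$

**Theorem 1** (Cavaliere–Cianchi–Pick–Slavíková [3, Theorems 2.1 and 2.5]). *Let $m\ge1$ and let $\varphi$ be admissible.*

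**(a)** *The following are equivalent:*

- (i) $W^mX\to\mathcal M^\varphi$;
- (ii) $W^mX\to\mathfrak M^\varphi$;
- (iii) $\sup_{0<r<1}N_m(r^n)/\varphi(r)<\infty$.

**(b)** *For $0\le k\le m-1$, the following are equivalent:*

- (i) $W^mX\to\mathcal L^{k,\varphi}$;
- (ii) $|u|_{\mathcal L^{k,\varphi}}\le C\sum_{j=k+1}^m\|\nabla^ju\|_X$ *for some $C$ and all $u\in W^mX$;*
- (iii) $\sup_{0<r<1}rN_{m-k-1}(r^n)/\varphi(r)<\infty$.

In [3], part (a) is stated for $m<n$, and the case $m\ge n$ is treated in a remark. Condition (b)(iii) is written there separately for $k\le m-2$ and $k=m-1$.

### 1.2 Earlier proofs

Cianchi and Pick [4] proved the Morrey and Campanato criteria for $m=1$ on a cube. The only proof of the general theorem that I know is the one in [3].

For sufficiency, [3] invokes the Sobolev embedding into the optimal r.i. target space and estimates the fundamental function of that space. This embedding is a substantial theorem, due to Kerman and Pick [8] on Lipschitz domains and to Cianchi, Pick and Slavíková [5] on John domains. The later fractional results of higher order in [1] also pass through optimal r.i. targets.

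For necessity, [3] uses the radial trial functions of [8] in part (a). In part (b) it uses
$$H(x)\int_{\omega_n|x|^n}^1f(s)\,s^{-m+\frac{m-h}{n}}\,(s-\omega_n|x|^n)^{m-1}\,ds,$$
where $H$ is a homogeneous harmonic polynomial of degree $h$ and $\omega_n$ is the volume of the unit ball. This requires orthogonality of spherical harmonics, an induction on the form of the derivatives, a Poincaré inequality in r.i. spaces, several one-dimensional lemmas, and a separate argument when $m-k>n$.

### 1.3 What is new

The contribution of this paper is a simpler proof of Theorem 1, which treats both parts together. Set $P^{-1}_B=0$. For $0\le h\le m$, put $d=m-h$ and
$$D_h(u,B)=|B|^{-h/n}\,\langle|u-P_B^{h-1}u|\rangle_B .$$
Morrey spaces correspond to $h=0$, and Campanato spaces to $h=k+1$. We show directly that, for every ball $B\subset\Omega$ with $|B|\le\frac12$,
$$C^{-1}N_d(|B|)\le\sup_{\|u\|_{W^mX}\le1}D_h(u,B)\le C\,N_d(|B|),\tag{1}$$
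where $C$ depends only on $n,m,c,\ell$. There are two simplifications.

1. The upper bound is proved from (J), without citing any embedding, extension or isoperimetric theorem on $\Omega$. The same computation covers the endpoint $d=n$.
2. The test function for the lower bound equals a multiple of $x_1^h$ on $B$. Its oscillation is therefore known by scaling, and its derivatives are estimated in one line. No harmonic polynomials are needed, and one construction covers all $d\ge1$.

The techniques are classical. Potential estimates on John domains go back to Reshetnyak [11], and averaging over the paths $\gamma(t)+tz$ appears, for instance, in [6]. The rearrangement estimate in Proposition 3 is a simple case of O'Neil's convolution inequality [10]. Sums of dilated bumps are familiar extremal functions for limiting embeddings [12]. From [3] we keep the reduction of oscillations to averages of $|\nabla^{k+1}u|$, and the use of duality and $L^1$–$L^\infty$ bounds for necessity. All these steps are proved below.

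### 1.4 Standard facts used

- **(F1)** Hölder's inequality $\int_\Omega|uv|\le\|u\|_X\|v\|_{X'}$ holds, and $\|\chi_{(0,\rho)}\|_X\|\chi_{(0,\rho)}\|_{X'}=\rho$ [2, Ch. 2].
- **(F2)** The function $u^{**}(s)=\frac1s\int_0^su^*=\sup_{|F|=s}\langle|u|\rangle_F$ is nonincreasing and dominates $u^*$. If $u^{**}\le v^{**}$, then $\|u\|_X\le\|v\|_X$ [2, Ch. 2].
- **(F3)** $C^\infty(\Omega)\cap W^{d,1}(\Omega)$ is dense in $W^{d,1}(\Omega)$ [9].
- **(F4)** If $B$ is a ball, $w\in W^{1,1}(B)$ and $\langle w\rangle_B=0$, then $\langle|w|\rangle_B\le C_n|B|^{1/n}\langle|\nabla w|\rangle_B$ [7, §5.8.1].

In Sections 2 and 3, $0\le h\le m$ and $d=m-h$, and constants $C$ depend only on $n,m,c,\ell$.

## 2. The upper bound

**Lemma 2.** *Let $1\le d\le n$, $v\in W^{d,1}(\Omega)$ and $G=\sum_{j=0}^d|\nabla^jv|$. Then*
$$|v(x)|\le C\int_\Omega|x-y|^{d-n}G(y)\,dy\qquad\text{for a.e. }x\in\Omega .$$

*Proof.* As elements of $L^1(\Omega)$, both sides depend continuously on $v\in W^{d,1}(\Omega)$. By (F3) we may assume that $v$ is smooth. Fix $x$, take $\gamma$ from (J), and put $a=c/3$.

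We first straighten the start of the curve so that it moves away from $x$. Let $T$ be the largest $t\in[0,\ell]$ with $|\gamma(t)-x|\le at$. Then
$$B(x,2aT)\subset B(\gamma(T),3aT)\subset\Omega .$$
On $[0,T]$, replace $\gamma(t)$ by $x+ate$, where $e$ is a unit vector. If $T<\ell$, then $|\gamma(T)-x|=aT$, and we choose $e$ so that $\gamma(T)$ is unchanged. If $T=\ell$, any $e$ will do.

The new curve is 1-Lipschitz and satisfies $at\le|\gamma(t)-x|\le t$ and $B(\gamma(t),at)\subset\Omega$. Hence the balls $B_t=B(\gamma(t),at/2)$ lie in $\Omega$, and
$$at/2\le|x-y|\le2t\qquad\text{for }y\in B_t.\tag{2}$$

Let $A_j(t)$ be the mean of $|\nabla^jv(\gamma(t)+tz)|$ over $|z|<a/2$. Thus $A_0(0)=|v(x)|$, and $A_j(t)=\langle|\nabla^jv|\rangle_{B_t}$ for $t>0$. Each path $t\mapsto\gamma(t)+tz$ is 2-Lipschitz and stays in $\Omega$. Integrating along it and averaging in $z$ gives
$$A_j(t)\le A_j(\ell)+2\int_t^\ell A_{j+1}(\tau)\,d\tau .$$
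Starting from $A_0(0)$ and using this $d$ times, we get
$$|v(x)|\le\sum_{j=0}^{d-1}\frac{(2\ell)^j}{j!}A_j(\ell)+\frac{2^d}{(d-1)!}\int_0^\ell t^{d-1}A_d(t)\,dt .$$
The sum is at most $C\int_{B_\ell}G$. This has the required bound because $|x-y|\le2\ell$ on $B_\ell$. By (2) and Fubini's theorem, the last term is at most
$$C\int_\Omega|\nabla^dv(y)|\int_{|x-y|/2}^{2|x-y|/a}t^{d-n-1}\,dt\,dy\le C\int_\Omega|x-y|^{d-n}|\nabla^dv(y)|\,dy.\qquad\blacksquare$$

Write $\overline N_d(\rho)=N_d(\min\{\rho,\frac12\})$.

**Proposition 3.** *For every $E\subset\Omega$ of positive measure and every $v\in W^dX$,*
$$\langle|v|\rangle_E\le C\,\overline N_d(|E|)\,\|v\|_{W^dX}.\tag{3}$$
*For every ball $B\subset\Omega$ and every $u\in W^mX$,*
$$D_h(u,B)\le C\,\overline N_d(|B|)\sum_{j=h}^m\|\nabla^ju\|_X.\tag{4}$$

*Proof.* By (F2), it suffices to prove (3) when $\rho=|E|\le\frac12$. For $d=0$ it is Hölder's inequality.

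Let $1\le d\le n$. By Lemma 2, Fubini's theorem and Hölder's inequality,
$$\langle|v|\rangle_E\le C\int_\Omega UG\le C\|U\|_{X'}\|v\|_{W^dX},\qquad U(y)=\frac1\rho\int_E|x-y|^{d-n}\,dx .$$
For any point $z$, the mean of $|z-\cdot|^{d-n}$ over any set of measure $s$ is at most $Cs^{d/n-1}$. To see this, split the integral at distance $s^{1/n}$ from $z$.

If $|F|=s$, then $\langle U\rangle_F$ is the mean of $|x-y|^{d-n}$ over $E\times F$, and the preceding bound applies in either variable. By (F2),
$$U^*(s)\le Cg(s),\qquad g(s)=\max\{s,\rho\}^{d/n-1}.$$
The function $g\chi_{(\rho,1)}$ has $X'$-norm $N_d(\rho)$. The function $g\chi_{(0,\rho)}$ is equimeasurable with $\rho^{d/n-1}\chi_{(\rho,2\rho)}$, which is at most $2g\chi_{(\rho,1)}$. Therefore
$$N_d(\rho)\le\|g\|_{X'}\le3N_d(\rho),\tag{5}$$
and (3) follows.

The case $d>n$ follows from the case $d=n$, because
$$N_n(\rho)\le\|1\|_{X'}\le2\|\chi_{(1/2,1)}\|_{X'}\le2^{d/n}N_d(\rho).$$

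To prove (4), let $w=u-P_B^{h-1}u$. All derivatives of $w$ of order less than $h$ have mean zero on $B$, and $\nabla^hw=\nabla^hu$. So $h$ applications of (F4) give $D_h(u,B)\le C\langle|\nabla^hu|\rangle_B$. Now apply (3) to each component of $\nabla^hu$. $\blacksquare$

## 3. The lower bound

**Proposition 4.** *For every ball $B\subset\Omega$ with $\rho=|B|\le\frac12$,*
$$N_d(\rho)\le C\sup\{D_h(u,B):\|u\|_{W^mX}\le1\}.$$

*Proof.* Let $V_s$ be the open ball of measure $s$ centred at the origin. After a translation, $B=V_\rho$. The number
$$\kappa=D_h(x_1^h,V_\rho)$$
is independent of $\rho$, by scaling. It is positive because $x_1^h$ is not a polynomial of degree less than $h$. (For $h=0$, $\kappa=1$.)

Fix $\psi\in C_c^\infty(V_2)$ with $\psi(x)=x_1^h$ on $V_1$. For $0<s<1$, put $\psi_s(x)=s^{m/n}\psi(s^{-1/n}x)$. Then
$$\psi_s=s^{d/n}x_1^h\ \text{ on }V_s,\qquad|\nabla^j\psi_s|\le Cs^{(m-j)/n}\chi_{V_{2s}}\quad(0\le j\le m).\tag{6}$$
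We restrict these functions to $\Omega$. Their supports need not lie in $\Omega$, since $W^mX$ imposes no boundary condition.

If $d=0$, take $u=\psi_\rho$. Then $D_h(u,B)=\kappa$, while (6) and (F1) give
$$\|u\|_{W^mX}\le C\|\chi_{(0,2\rho)}\|_X\le2C\|\chi_{(0,\rho)}\|_X=2C/N_0(\rho).$$
This proves the claim for $d=0$.

If $d\ge1$, let $f\ge0$ satisfy $\|f\|_X\le1$, and take
$$u(x)=\int_\rho^1f(s)\,\psi_s(x)\,\frac{ds}s .$$
This function is smooth, since $f$ is integrable. By (6), it is a multiple of $x_1^h$ on $B$, and
$$D_h(u,B)=\kappa\int_\rho^1s^{d/n-1}f(s)\,ds .$$
The supremum of the right-hand side over $f$ is $\kappa N_d(\rho)$. It remains to show that $\|u\|_{W^mX}\le C$.

Since $h<m$, we have $\nabla^m\psi_s=0$ on $V_s$. Together with (6), this gives
$$\sum_{j=0}^m|\nabla^ju(x)|\le C\,Sf(x),\qquad Sf(x)=\int_0^1K(x,s)f(s)\,ds,$$
where
$$K(x,s)=s^{1/n-1}\chi_{V_{2s}}(x)+s^{-1}\chi_{V_{2s}\setminus V_s}(x).$$
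The second term vanishes unless $\omega_n|x|^n/2<s\le\omega_n|x|^n$. Hence, with $M=n+1$,
$$\int_\Omega K(x,s)\,dx\le3\le M,\qquad\int_0^1K(x,s)\,ds\le n+\log2\le M .$$

These two bounds imply $\|Sf\|_X\le M\|f\|_X$, by the following standard argument (cf. [2, Ch. 3, Theorem 2.2]). Let $F\subset\Omega$ have measure $t\in(0,1)$, and put $\lambda=f^*(t)$. Since $f\le(f-\lambda)_++\lambda$,
$$\int_FSf\le M\int_0^1(f-\lambda)_++M\lambda t=M\int_0^tf^* .$$
Thus $(Sf)^{**}\le Mf^{**}$, and (F2) gives $\|Sf\|_X\le M$. $\blacksquare$

Propositions 3 and 4 prove (1).

## 4. Proof of Theorem 1

For $0<\rho\le1$, set
$$\begin{aligned}
&h=0,&&\theta(\rho)=\varphi(\rho^{1/n})&&\text{in part (a)},\\
&h=k+1,&&\theta(\rho)=\rho^{-1/n}\varphi(\rho^{1/n})&&\text{in part (b)},
\end{aligned}$$
and let $d=m-h$. In both parts, the target (semi)norm in (i) is $\sup_BD_h(u,B)/\theta(|B|)$, and (iii) says that
$$\sup_{0<\rho<1}N_d(\rho)/\theta(\rho)<\infty.\tag{7}$$
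By admissibility, $\theta$ is bounded away from zero on $[\rho_0,1]$ for every $\rho_0>0$. Constants may now depend also on $X$, $\varphi$ and $\Omega$.

**(iii)⇒(ii).** By (7) and admissibility, $\overline N_d\le C\theta$ on $(0,1]$. So (3) gives (a)(ii), and (4) gives (b)(ii).

**(ii)⇒(i).** This is immediate from the definitions.

**(i)⇒(iii).** Choose $\rho_0\in(0,\frac12]$ so that $\Omega$ contains a ball of measure $\rho_0$. For each $\rho\le\rho_0$, apply Proposition 4 and (i) to a ball of measure $\rho$ in $\Omega$. This gives $N_d(\rho)\le C\theta(\rho)$. For $\rho>\rho_0$, we have $N_d(\rho)\le\rho_0^{-1}\|1\|_{X'}\le C\theta(\rho)$. Hence (7) holds. $\blacksquare$

## 5. Optimal spaces and vanishing embeddings

The other general theorems of [3] follow quickly. We keep the notation of Section 4. Each $N_d$ is positive and nonincreasing; for $d=0$ this follows from $N_0(\rho)=1/\|\chi_{(0,\rho)}\|_X$.

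**Optimal targets** [3, Theorems 2.2 and 2.6]. By (7), the smallest Morrey target is given by $\varphi(r)=N_m(r^n)$. The smallest Campanato target of order $k$ is given by $\varphi(r)=rN_{m-k-1}(r^n)$. These formulas apply for $r\le\frac12$, and $\varphi$ is continued as a constant for larger $r$.

**Vanishing spaces** [3, Theorems 2.4 and 2.9]. For $\varepsilon\le\rho_0$, estimate (1) gives
$$\sup_{\|u\|_{W^mX}\le1}\ \sup_{|B|\le\varepsilon}\frac{D_h(u,B)}{\theta(|B|)}\approx\sup_{\rho\le\varepsilon}\frac{N_d(\rho)}{\theta(\rho)},$$
with constants independent of $\varepsilon$. By (4), the same holds under the weaker constraint $\sum_{j=h}^m\|\nabla^ju\|_X\le1$. In [3], embedding into the vanishing Morrey or Campanato space means that the left-hand side tends to zero with $\varepsilon$. It therefore holds exactly when $N_d(\rho)/\theta(\rho)\to0$ as $\rho\to0$.

**Optimal domains** [3, Theorems 2.3 and 2.7]. If $\inf\theta=0$, then (7) fails for every $X$. Suppose that $\inf\theta>0$. If $d\ge n$, then $N_d$ is bounded, so every $X$ works and the largest is $L^1$.

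If $d<n$, define
$$H_0f(\rho)=f^{**}(\rho),\qquad H_df(\rho)=\int_\rho^1s^{d/n-1}f^{**}(s)\,ds\quad(d\ge1),\qquad\|f\|_Y=\sup_{0<\rho<1}\frac{H_df(\rho)}{\theta(\rho)} .$$
This is an r.i. function norm. Indeed, $f\mapsto f^{**}$ is sublinear, monotone and preserves increasing limits; moreover $f^{**}\ge\|f\|_{L^1}$ on $(0,1)$, and $\|1\|_Y<\infty$ because $\inf\theta>0$. We claim that
$$\sup_{\|f\|_X\le1}H_df(\rho)\approx N_d(\rho)\qquad(0<\rho\le\tfrac12).\tag{8}$$

By the Hardy–Littlewood inequality, $\sup_{\|f\|_X\le1}\int_0^1wf^*=\|w\|_{X'}$ for every nonincreasing $w\ge0$. This gives (8) for $d=0$. For $1\le d<n$, Fubini's theorem gives
$$H_df(\rho)=\frac n{n-d}\int_0^1(g-1)f^*,$$
with $g$ as in (5). The function $g\ge1$ is nonincreasing, and $g-1\ge(1-2^{-1/n})g$ on $(0,\frac12)$. Hence $\|g-1\|_{X'}\approx\|g\|_{X'}$, and (8) follows from (5).

For $\rho>\frac12$, both sides of (8) are bounded. Dividing by $\theta(\rho)$ and exchanging suprema shows that (7) is equivalent to $X\to Y$. Thus $Y$ is the largest r.i. space for which the embedding holds.
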